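\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Vs}{H^1_{0,\sigma}}
\newcommand{\Lap}{\Delta_\Lambda}
\newcommand{\pt}{\partial_t}
\newcommand{\nH}[1]{\|#1\|_{\cH}}
\newcommand{\nV}[1]{\|#1\|_{\cV}}
\newcommand{\cn}{\cdot\nabla}

\title{Weak-strong uniqueness for the general Ericksen--Leslie system\\ in the Prodi--Serrin class}
\author{Claude}
\date{Autonomous unpublished manuscript}

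\begin{document}
\maketitle

\begin{abstract}
We consider the Ericksen--Leslie system with full Leslie stress and a double-well potential in a bounded three-dimensional domain. For scale-critical data, we prove that a weak solution whose velocity satisfies the Prodi--Serrin condition and whose director is bounded is unique among all solutions obeying the energy inequality. No extra regularity is assumed for any derivative of the solution. For slightly more regular initial directors, a scale-invariant condition on the velocity alone suffices. We also show that, in contrast to the Navier--Stokes equations, the Prodi--Serrin theorem is false for general data of finite energy. The counterexample misses our hypotheses by logarithmic factors.
\end{abstract}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The subject of this article is the uniqueness of weak solutions to the Ericksen--Leslie equations, which govern the velocity $v$ and the director $d$ of a nematic liquid crystal. Emmrich and Lasarzik~\cite{EL} proved that a weak solution obeying the energy inequality agrees with any weak solution $(\tilde v,\tilde d)$ for the same data such that
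\begin{equation}\label{old}
\tilde v\in L^2(W^{1,6}),\qquad \tilde d\in L^\infty(L^{12})\cap L^2(W^{2,3}),\qquad \tilde d\cdot(\nabla\tilde v)_{\rm sym}\tilde d\in L^2(L^6).
\end{equation}
For the Navier--Stokes equations, which are the special case $d\equiv0$, much less is needed. By Prodi~\cite{Pr} and Serrin~\cite{Se}, it is enough that
\begin{equation}\label{PS}
\tilde v\in L^r(0,T;L^s),\qquad \frac2r+\frac3s=1,\qquad 3<s\le\infty .
\end{equation}
We ask whether \eqref{PS} can replace \eqref{old}. The classical argument does not apply, since the viscosity depends on $d$ and the gradient of $v$ stretches $d$.

We show that the answer is positive, in the whole range \eqref{PS}, if $\tilde d$ is bounded and the data lie in scale-critical spaces (Theorem~\ref{main}). For an initial director in $H^\sigma$, $\sigma>3/2$, boundedness is automatic as soon as \eqref{PS} is strengthened on the Lorentz scale (Corollary~\ref{cor}). For the full class of data admitted in \cite{EL}, the answer is negative, even if $\nabla\tilde d$ satisfies \eqref{PS} as well (Theorem~\ref{non}).

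\subsection{Review of known results}
Weak solutions were constructed by Lin and Liu~\cite{LL1,LL2} for models without stretching, where $|d|$ obeys a maximum principle. Cavaterra, Rocca and Wu~\cite{CRW} treated the full stress tensor, and Emmrich and Lasarzik~\cite{ELex} general free energies. De Anna and Wu~\cite{DW} proved uniqueness on the two-dimensional torus.

In three dimensions, criteria of the type \eqref{PS} are known for simplified models, see Guill\'en-Gonz\'alez, Rodr\'iguez-Bellido and Rojas-Medar~\cite{GRR} and Hong, Li and Xin~\cite{HLX}. For a particular model with stretching, Zhou and Fan~\cite{ZF} gave a continuation criterion for smooth solutions. For the full stress tensor, the criterion of \cite{CRW} concerns periodic solutions under Parodi's relation and involves the maximum norms of $\nabla\times v$ and $\nabla d$. The closest results besides \cite{EL} concern $Q$-tensor models. Guill\'en-Gonz\'alez and Rodr\'iguez-Bellido~\cite{GR} used the maximum principle to deduce uniqueness from $\nabla v\in L^{5/2}(L^{5/2})$. Yang and Zhou~\cite{YZ} proved weak-strong uniqueness for the non-corotational model in $\R^3$ under conditions on $\nabla v$ and $\Delta Q$. We know of no earlier uniqueness theorem for the full system under \eqref{PS}.

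Our proof combines the relative energy method of \cite{EL} with Campanato's comparison technique~\cite{Ca}, the representation formula of Acquistapace and Terreni~\cite{AT} (see Fackler~\cite{Fa} for its use under fractional time regularity), and the real-variable argument of Caffarelli and Peral~\cite{CP} and Shen~\cite{Sh}. A truncation in time plays the role of Calder\'on's splitting~\cite{Cal}. The counterexample follows the strategy of Jia and \v Sver\'ak~\cite{JS} and of Albritton, Bru\'e and Colombo~\cite{ABC}, in which an instability in similarity variables produces a second solution. Our instability is of a different kind: a long director buckles under a weak compression.

\subsection{Notation}
Throughout, $\Omega\subset\R^3$ is a bounded domain of class $C^2$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $(\cdot,\cdot)$ for the $L^2$ product, and $L^p(X)$ for $L^p(0,T;X)$. The Lorentz spaces are $L^{p,q}$, and the index $\sigma$ in $L^2_\sigma$, $\Vs$, $W^{1,6}_{0,\sigma}$ marks solenoidal fields. We set $(\nabla v)_{ij}=\partial_jv_i$, $A_v=(\nabla v)_{\rm sym}$ and $W_v=(\nabla v)_{\rm skw}$.

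The constant tensor $\Lambda$ satisfies $\Lambda_{ijkl}=\Lambda_{klij}$ and the Legendre--Hadamard condition, and $\Lap d=\nabla\cdot(\Lambda:\nabla d)$. Thus $-\Lap$ is positive and self-adjoint in $L^2$ with domain $H^2\cap H^1_0$. We use the Hilbert spaces
\[
\cH=L^2_\sigma\times H^1_0,\qquad \cV=\Vs\times(H^2\cap H^1_0),
\]
where, for $\Phi=(\varphi,\psi)$,
\[
\nH\Phi^2=\|\varphi\|_2^2+(\nabla\psi,\Lambda:\nabla\psi),\qquad \nV\Phi^2=\|\nabla\varphi\|_2^2+\|\Lap\psi\|_2^2 .
\]
We identify $\cH$ with its dual, so that $\cV\subset\cH\subset\cV^*$, and write $\mathbb W=L^2(\cV)\cap W^{1,2}(\cV^*)\subset C([0,T];\cH)$. The Riesz map $\cV\to\cV^*$ is $\cA_0$; it induces a positive self-adjoint operator in $\cH$. The letters $c,C$ denote positive constants that may change from line to line.

\section{Model and main results}
The system reads
\begin{subequations}\label{sys}
\begin{align}
\pt v+(v\cn)v+\nabla\pi-\nabla d^Tq-\nabla\cdot T^L&=g,\qquad \nabla\cdot v=0,\\
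\pt d+(v\cn)d-W_vd+\lambda A_vd+\gamma q&=0.\label{dir}
\end{align}
\end{subequations}
Here $q=-\Lap d+f(d)$, with $f(d)=\varepsilon^{-1}(|d|^2-1)d$, is the variational derivative of
\[
\mathcal F(d)=\tfrac12(\nabla d,\Lambda:\nabla d)+G(d),\qquad G(d)=\tfrac1{4\varepsilon}\big\||d|^2-1\big\|_2^2 .
\]
With $\beta=\gamma(\mu_2+\mu_3)$ and $\kappa=\mu_5+\mu_6-\lambda(\mu_2+\mu_3)$, the Leslie stress is
\[
T^L=\mu_1(d\cdot A_vd)\,d\otimes d+\mu_4A_v+\kappa(d\otimes A_vd)_{\rm sym}-\beta(d\otimes q)_{\rm sym}-(d\otimes q)_{\rm skw}.
\]
(The arXiv version of \cite{EL} prints the last term with a plus sign. The sign above is the one that follows from \cite{ELex} and gives the energy law.) As in \cite{EL}, we assume
\begin{equation}\label{con}
\varepsilon,\ \mu_1,\ \mu_4,\ \gamma,\ \kappa>0,\qquad 4\gamma\kappa>(\beta-\lambda)^2 ,
\end{equation}
and we do not assume Parodi's relation $\beta=\lambda$. We prescribe $(v,d)=(v_0,d_0)$ at $t=0$ and $(v,d)=(0,d_1)$ on $\partial\Omega$, where
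\begin{equation}\label{data}
v_0\in L^2_\sigma,\quad d_0\in H^1,\quad d_0|_{\partial\Omega}=d_1\in H^{3/2}(\partial\Omega),\quad g\in L^2((\Vs)^*).
\end{equation}
Let $b\in H^2$ solve $\Lap b=0$ with boundary value $d_1$. We identify a pair $(v,d)$ with $U=(v,d-b)$, and put $U_0=(v_0,d_0-b)$. Define
\begin{align*}
\fa_d(v,q;\varphi,\eta)=\int_\Omega{}&\mu_1(d\cdot A_vd)(d\cdot A_\varphi d)+\mu_4A_v:A_\varphi+\kappa A_vd\cdot A_\varphi d\\
&+q\cdot(W_\varphi d-\beta A_\varphi d)+(\lambda A_vd-W_vd+\gamma q)\cdot\eta .
\end{align*}
By \eqref{con}, with $c$ independent of $d$,
\begin{equation}\label{coer}
\fa_d(v,q;v,q)\ge c\big(\|\nabla v\|_2^2+\|q\|_2^2+\|A_vd\|_2^2+\|d\cdot A_vd\|_2^2\big).
\end{equation}
The first two definitions are those of \cite{EL}.

\begin{defi}
A \emph{weak solution} is a pair $(v,d)$ with $U\in L^\infty(\cH)\cap L^2(\cV)$, $\pt v\in L^2((W^{1,6}_{0,\sigma})^*)$, $\pt d\in L^2(L^{3/2})$ and $U(0)=U_0$ such that, for almost all $t$ and all $\varphi\in W^{1,6}_{0,\sigma}$, $\eta\in L^3$,
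\[
\langle\pt v,\varphi\rangle+(\pt d,\eta)+\fa_d(v,q;\varphi,\eta)+((v\cn)v,\varphi)+((v\cn)d,\eta)-((\varphi\cn)d,q)=\langle g,\varphi\rangle .
\]
\end{defi}

\begin{defi}
A weak solution is \emph{suitable} if, for almost all $t$,
\begin{equation}\label{ei}
\tfrac12\|v(t)\|_2^2+\mathcal F(d(t))+\int_0^t\fa_d(v,q;v,q)\le\tfrac12\|v_0\|_2^2+\mathcal F(d_0)+\int_0^t\langle g,v\rangle .
\end{equation}
\end{defi}

\begin{defi}
We call a weak solution $(\tilde v,\tilde d)$ \emph{strong} if $\tilde v$ satisfies \eqref{PS} and $\tilde d\in L^\infty(\Omega\times(0,T))$.
\end{defi}

Our condition on the data is
\begin{equation}\label{crit}
U_0\in(\cH,\cV)_{1/2,4},\qquad g\in L^4((\Vs)^*)+L^2(L^2).
\end{equation}
The first part holds if $d_0\in H^{3/2}$ and $v_0$ lies in the domain of the fourth root of the Stokes operator, for instance if $v_0\in\Vs$. The interpolation space and $L^4((\Vs)^*)$ have the critical scaling.

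\begin{theorem}\label{main}
Assume \eqref{con}, \eqref{data} and \eqref{crit}, and let $(\tilde v,\tilde d)$ be a strong solution. Then $\tilde v\in L^4(H^1)$, $\tilde d\in L^4(H^2)$, equality holds in \eqref{ei}, and every suitable weak solution for the same data coincides with $(\tilde v,\tilde d)$.
\end{theorem}

\begin{cor}\label{cor}
Assume \eqref{con}, \eqref{data}, \eqref{crit} and $d_0\in H^\sigma$ for some $\sigma>3/2$. The conclusions of Theorem~\ref{main} hold for every weak solution $(\tilde v,\tilde d)$ that satisfies one of the following conditions:
\begin{itemize}
\item[(a)] $\tilde v\in L^r(L^s)$ with $2/r+3/s<1$;
\item[(b)] $\tilde v\in L^{r,1}(L^s)$ with $2/r+3/s=1$ and $3<s<\infty$;
\item[(c)] \eqref{PS} holds, $\lambda=0$ and $\Lap=\Delta$.
\end{itemize}
\end{cor}

\begin{theorem}\label{non}
Let $\Omega$ be the unit ball, $\Lap=\Delta$, $\varepsilon=\gamma=1$, $\lambda=-1$ and $(\mu_1,\dots,\mu_6)=(1,0,1,2,2,1)$, so that \eqref{con} holds. There are $T>0$ and data \eqref{data} with $v_0=0$, $d_1=0$ and $U_0\in(\cH,\cV)_{1/2,4}$ that admit two different weak solutions. Both satisfy \eqref{ei} with equality, both belong to $L^4(\cV)$, and for both
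\[
v,\ \nabla d\in L^r(L^s)\qquad\text{whenever } \tfrac2r+\tfrac3s=1,\ 3<s\le6 .
\]
Moreover, $\|d(t)\|_\infty\le C|\log t|^{1/2}$ and $\|g(t)\|_{(\Vs)^*}\le Ct^{-1/4}|\log t|$.
\end{theorem}

\begin{rem}
The first condition in \eqref{old} and the energy bound give $\tilde v\in L^{8/3}(L^\infty)$. For the data of Corollary~\ref{cor}, the theorem of \cite{EL} is therefore a special case of (a), and its conditions on $\tilde d$ are superfluous. For rougher data, \cite{EL} is not superseded, and Theorem~\ref{non} shows that \eqref{old} cannot then be replaced by the Prodi--Serrin condition on $(\tilde v,\nabla\tilde d)$.
\end{rem}

\begin{rem}
By Theorem~\ref{non}, the boundedness of $\tilde d$ and the condition on $g$ cannot both be removed from Theorem~\ref{main}. We do not know whether one of them can. In particular, it remains open whether $L^{r,1}$ can be replaced by $L^r$ in (b) for general coefficients. We do not treat $s=3$.
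\end{rem}

\begin{rem}
The existence of suitable weak solutions without Parodi's relation is left open in \cite{EL}. It follows from \eqref{con}. Indeed, the dissipation is a nonnegative quadratic form in $(d\cdot A_vd,A_v,A_vd,q)$, and hence weakly lower semicontinuous as a whole. As recorded in \cite[Section~2]{EL}, these four quantities converge weakly in $L^2(L^2)$ along the Galerkin approximations of \cite{ELex}.
\end{rem}

\section{Properties of the strong solution}
We first write \eqref{sys} as an evolution equation. For $U,\Phi=(\varphi,\psi)\in\cV$, put $h=-\Lap d$ and $\eta=-\Lap\psi$, and define $\cN(U)=\cA(d)U+\cC(U)+\cG(d)\in\cV^*$ by
\begin{align*}
\langle\cA(d)U,\Phi\rangle&=\fa_d(v,h;\varphi,\eta),\qquad \langle\cG(d),\Phi\rangle=(f(d),W_\varphi d-\beta A_\varphi d+\gamma\eta),\\
\langle\cC(U),\Phi\rangle&=((v\cn)v,\varphi)+((v\cn)d,\eta)-((\varphi\cn)d,h).
\end{align*}
Note that $((\varphi\cn)d,f(d))=0$ and
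\begin{equation}\label{erick}
((\varphi\cn)d,h)=\big(\nabla d^T(\Lambda:\nabla d),\nabla\varphi\big).
\end{equation}
For a fixed coefficient $d$, the operator $\cA(d)$ is linear, and it is coercive on $\cV$ by \eqref{coer}. If $|d|,|d'|\le M$, then, with $C=C(M)$,
\begin{equation}\label{lip}
\|\cA(d)\|_{\cV\to\cV^*}+\|\cG(d)\|_{\cV^*}\le C,\qquad \|\cA(d)-\cA(d')\|_{\cV\to\cV^*}\le C\|d-d'\|_\infty .
\end{equation}

\begin{lem}\label{abs}
(i) A suitable weak solution satisfies $U'+\cN(U)=g$ in $L^1(\cV^*)$ and $\langle\cN(U),U\rangle\in L^1(0,T)$. For all $t$,
\begin{equation}\label{ei2}
\tfrac12\nH{U(t)}^2+\int_0^t\langle\cN(U)-g,U\rangle\le\tfrac12\nH{U_0}^2 .
\end{equation}
(ii) A weak solution with $\cN(U)\in L^2(\cV^*)$ lies in $\mathbb W$ and satisfies \eqref{ei} with equality. This applies to every strong solution.
\end{lem}

\begin{proof}
For a weak solution, $\|d\|_\infty^2\le C\|d\|_{H^1}\|d\|_{H^2}\in L^2(0,T)$. Hence $f(d)\in L^2(L^3)$, and the chain rule and \eqref{dir} give $\frac d{dt}G(d)=-\fa_d(v,q;0,f(d))$. Consequently,
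\[
\langle\cN(U),U\rangle=\fa_d(v,q;v,q)+\tfrac d{dt}G(d).
\]
Since $\mathcal F(d)-G(d)-\frac12(\nabla(d-b),\Lambda:\nabla(d-b))$ is constant, \eqref{ei} and \eqref{ei2} are equivalent. For a suitable solution, $d\cdot A_vd$ and $A_vd$ lie in $L^2(L^2)$ by \eqref{coer}. Thus $T^L\in L^1(L^2)$, and the other terms of $\cN(U)$ lie in $L^{4/3}(\cV^*)$. The equation extends to all of $\cV$ by density, and \eqref{ei2} extends to all $t$ by weak continuity.

In (ii), $U\in\mathbb W$ is an admissible test function. For a strong solution, $\cN(U)\in L^2(\cV^*)$ follows from \eqref{erick}, \eqref{lip}, $\|\nabla d\|_4^2\le C\|d\|_\infty\|d\|_{H^2}$ and
\begin{equation}\label{ser}
\big\||v|\,z\big\|_{L^2(L^2)}\le C\|v\|_{L^r(L^s)}\|z\|_{L^\infty(L^2)\cap L^2(H^1)},
\end{equation}
applied to $z=v$ and $z=\nabla d$.
\end{proof}

From now on, $(r,s)$ is as in \eqref{PS}, and
\[
R=8r\ge16,\qquad \alpha=2/R\le1/8 .
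\]

\begin{lem}[Regularity of the director]\label{hol}
Let $(v,d)$ be a weak solution with $v\in L^r(L^s)$ and $U_0\in(\cH,\cV)_{1/2,4}$.

(i) If $d$ is bounded, there is a function $\ell\ge1$ on $(0,T)$ with $L^R|\{\ell>L\}|\to0$ as $L\to\infty$ such that, for almost all $t,\tau$ and all $x,x'\in\Omega$,
\begin{equation}\label{haj}
|d(x,t)-d(x',\tau)|\le\big(|x-x'|+|t-\tau|^{1/2}\big)^\alpha(\ell(t)+\ell(\tau)).
\end{equation}

(ii) If $s<\infty$, $v\in L^{r,1}(L^s)$ and $d_0\in H^\sigma$ with $\sigma>3/2$, then $d$ is bounded.
\end{lem}

\begin{proof}
\emph{Step 1: a linear problem.} Moving the derivative off $v$ in $W_vd-\lambda A_vd$, we write \eqref{dir} as
\[
\pt d-\gamma\Lap d=\nabla\cdot\Gamma_1(v,d)+\Gamma_2(v,\nabla d)-\gamma f(d)
\]
with constant bilinear maps $\Gamma_i$. Extend $v$ and $f(d)$ by zero outside $(0,T)$, and put $k=\|v\|_s$. Let $d^0$ solve $\pt d^0-\gamma\Lap d^0=-\gamma f(d)$ with the data $d_0,d_1$, and reflect it evenly in time. As $f(d)\in L^\infty(L^2)$, maximal regularity~\cite{dS} shows that $k_0=\|d^0\|_{H^2}+\|\pt d^0\|_2$ is locally in $L^4$. In case (ii), $k_0$ is locally in $L^p$ for some $p>4$, and $d^0$ is bounded.

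Given $\bar d$ with $|\bar d|\le M$, let $z\in X=L^\infty(L^2)\cap L^2(H^1_0)$ solve
\begin{equation}\label{zeq}
\pt z-\gamma\Lap z=\nabla\cdot\Gamma_1(v,\bar d)+\Gamma_2(v,\nabla z+\nabla d^0),\qquad z=0\text{ for }t\le0 .
\end{equation}
By \eqref{ser}, this problem is uniquely solvable. In case (i) we take $\bar d=d$, and then $d=d^0+z$.

\emph{Step 2: decay.} For $x\in\overline\Omega$, let $Q_\rho=Q_\rho(x,t)=(B_\rho(x)\cap\Omega)\times(t-\rho^2,t)$. With $\vartheta\le1/2$ and $\rho_0$ to be chosen, set $\rho_j=\vartheta^j\rho_0$, $I_j=(t-\rho_j^2,t)$ and
\[
a_j(t)=\sup_x\rho_j^{-3/2}\|\nabla z\|_{L^2(Q_{\rho_j})},\qquad c_j(t)=M\rho_j^{-3/s}\|k\|_{L^2(I_j)}+\rho_j^{-1/2}\|k_0\|_{L^2(I_j)} .
\]
Take $\rho_0$ so small that $\omega=\sup_t\|k\|_{L^r(I_0)}\le1$. On $Q_{\rho_j}$, write $z=z_1+z_2$, where $z_1$ has the right-hand side of \eqref{zeq} and vanishes on the parabolic boundary. The energy estimate and \eqref{ser} give $\rho_j^{-3/2}\|\nabla z_1\|_{L^2(Q_{\rho_j})}\le C(\omega a_j+c_j)$.

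The function $z_2$ solves the homogeneous system and vanishes on $\partial\Omega$. The local $L^p$ estimate for such systems, in the interior and at the boundary (see, e.g., \cite{DK}), reads
\[
\Big(\fint_{Q_{\rho/2}}|\nabla z_2|^{10}\Big)^{1/10}\le C\Big(\fint_{Q_\rho}|\nabla z_2|^2\Big)^{1/2},\qquad\rho=\rho_j .
\]
Hence $\|\nabla z_2\|_{L^2(Q_{\rho_{j+1}})}\le C\vartheta^2\|\nabla z_2\|_{L^2(Q_{\rho_j})}$, and
\[
a_{j+1}\le C(\vartheta^{1/2}+\vartheta^{-3/2}\omega)a_j+C\vartheta^{-3/2}c_j .
\]
Fixing first $\vartheta$ and then $\rho_0$, we obtain
\begin{equation}\label{rec}
a_{j+1}\le\vartheta^{1/4}a_j+Cc_j .
\end{equation}

Next, the mean square oscillation of $d^0+z$ on $Q_{\rho_j}$ is at most $C(a_j+c_j)$. This follows from Poincar\'e's inequality in space, once the spatial means at different times are compared. For $d^0$, the comparison uses $\|\pt d^0\|_2\le k_0$. For $z$, we test \eqref{zeq} with a bump function on a ball of radius $c\rho_j$ in $B_{\rho_j}(x)\cap\Omega$, and use $\rho_j^{-3/2}\|v\|_{L^2(Q_{\rho_j})}\le C\omega$. Telescoping, we get for almost all $(x,t)$
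\begin{equation}\label{tel}
\Big|(d^0+z)(x,t)-\fint_{Q_{\rho_j}(x,t)}(d^0+z)\Big|\le C\sum_{i\ge j}(a_i+c_i)(t).
\end{equation}

\emph{Step 3: proof of (i).} Let $\ell=C(1+\sup_j\rho_j^{-\alpha}c_j)$ with $C$ large. Since $a_0$ is bounded and $\alpha<1/4$, \eqref{rec} bounds the right-hand side of \eqref{tel} by $\rho_j^\alpha\ell(t)$. If $\tau\le t$ and $|x-x'|+|t-\tau|^{1/2}\le\rho_j$, then $Q_{\rho_j}(x',\tau)\subset Q_{\rho_{j-1}}(x,t)$. Comparing the two means gives \eqref{haj}, after enlarging $C$.

By H\"older's inequality, $c_j\le M\|k\|_{L^r(I_j)}+\|k_0\|_{L^4(I_j)}$. If $\rho_j^{-\alpha}\|k\|_{L^r(I_j)}>L$, then $|I_j|<L^{-R}\|k\|_{L^r(I_j)}^R$. By Vitali's lemma, the set of $t$ for which this happens for some $j$ has measure at most
\[
5L^{-R}\,\|k\|_{L^r}^r\sup_{|I|\le CL^{-R}}\|k\|_{L^r(I)}^{R-r}=o(L^{-R}).
\]
The same argument applies to $k_0$.

\emph{Step 4: proof of (ii).} Let $k^*$ be the decreasing rearrangement of $k|_{(0,t)}$. Then $\|k\|_{L^2(I_j)}\le C\int_0^{\rho_j^2}\tau^{-1/2}k^*(\tau)\,d\tau$. Since $s<\infty$, summation gives $\sum_jc_j\le C'+CM\|k\|_{L^{r,1}(0,t)}$, where only $C'$ depends on $d^0$. The energy estimate for \eqref{zeq} gives the same bound for $a_0$ and for the mean of $d^0+z$ over $Q_{\rho_0}$. By \eqref{rec} and \eqref{tel},
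\[
|d^0+z|\le C'+M/2\quad\text{on }\Omega\times(0,T'),
\]
where $T'>0$ depends only on $k$ and not on the position of the time interval. By \eqref{ser}, for such a $T'$, taken small enough, the map $\bar d\mapsto d^0+z$ is also a contraction in the norm of $X$. Its fixed point is $d$. The iterates starting from $d^0$ stay bounded and converge to $d$, so $d$ is bounded on $(0,T')$. Since $d(t)\in H^2$ for almost all $t$, finitely many repetitions cover $(0,T)$.
\end{proof}

For the rest of this section, $\tilde U$ is a strong solution as in Theorem~\ref{main}. We put
\[
\cA(t)=\cA(\tilde d(t)),\qquad \tilde y=1+\nV{\tilde U},\qquad k=1+\|\tilde v\|_s,
\]
and take $\ell$ from Lemma~\ref{hol}. The norms $\|k\|_{L^r(J)}$ and $\|\ell\|_{L^{R,\infty}(J)}$ tend to zero uniformly as $|J|\to0$.

\begin{lem}[The linear equation]\label{lin}
Let $J=(t_0,t_1)\subset(0,T)$ be sufficiently short, and let $w$ be a solution of class $\mathbb W$ to $w'+\cA(t)w=F$ on $J$.

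(i) If $F=0$, then $\|w\|_{L^8(J;\cV)}\le C|J|^{1/8}\nV{w(t_0)}$.

(ii) If $w(t_0)=0$ and $|\langle F,\Phi\rangle|\le\ell\tilde y\nH\Phi^\alpha\nV\Phi^{1-\alpha}$, then $\|w\|_{L^2(J;\cV)}\le C\|\ell\|_{L^{R,\infty}(J)}\|\tilde y\|_{L^2(J)}$.
\end{lem}

\begin{proof}
A bounded coercive operator $\cA:\cV\to\cV^*$ generates an analytic semigroup with
\[
\|e^{-t\cA}\|_{\cV\to\cV}+t^{1/2}\|e^{-t\cA}\|_{\cV^*\to\cH}+t\|e^{-t\cA}\|_{\cV^*\to\cV}\le C,
\]
where $C$ depends only on the two bounds \cite[Section~3.6]{Ta}. The same holds for $\cA^*$. By duality, in case (ii), $\nV{e^{-t\cA}F(\tau)}\le Ct^{-1+1/R}\ell(\tau)\tilde y(\tau)$. Freezing the operator at time $t$ gives
\[
w(t)=e^{-(t-t_0)\cA(t)}w(t_0)+\int_{t_0}^te^{-(t-\tau)\cA(t)}\big[F(\tau)+(\cA(t)-\cA(\tau))w(\tau)\big]\,d\tau .
\]
Define
\[
(\mathcal Ky)(t)=\int_{t_0}^t(t-\tau)^{-1+1/R}(\ell(t)+\ell(\tau))\,y(\tau)\,d\tau .
\]
By \eqref{lip} and \eqref{haj}, $y=\nV w$ satisfies $y\le y_0+C\mathcal Ky$. Here $y_0=C\nV{w(t_0)}$ in case (i), and $y_0=C\mathcal K\tilde y$ in case (ii).

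The fractional integral of order $1/R$ maps $L^p$ into $L^{p^*,p}$, where $1/p^*=1/p-1/R$, and $L^{R,\infty}\cdot L^{p^*,p}\subset L^p$ for $1<p<R$ \cite{ON}. Together with duality, this shows that the norm of $\mathcal K$ on $L^2(J)$ and on $L^8(J)$ is at most $C\|\ell\|_{L^{R,\infty}(J)}$. For short $J$, the operator $C\mathcal K$ has norm at most $1/2$ on both spaces. Since $y\in L^2$, iteration yields $y\le\sum_{j\ge0}(C\mathcal K)^jy_0$, and both claims follow.
\end{proof}

\begin{lem}[The transport terms]\label{split}
We have $\cC(\tilde U)=\cC_1+\cC_2$ with $\cC_i\in L^2(\cV^*)$ and
\[
|\langle\cC_1,\Phi\rangle|\le Ck\tilde y\nH\Phi^{2/r}\nV\Phi^{1-2/r},\qquad |\langle\cC_2,\Phi\rangle|\le C\ell\tilde y\nH\Phi^\alpha\nV\Phi^{1-\alpha}.
\]
\end{lem}

\begin{proof}
Fix $t$ and drop the tildes on $v$ and $d$. Let $\nV\Phi=1$, $\rho=\nH\Phi\le C$ and $p=2s/(s-2)$. Then $\|\varphi\|_p+\|\nabla\psi\|_p\le C\rho^{2/r}$. Extend $d$ to $\R^3$, boundedly in $C^\alpha$ and $H^2$. Let $d_\rho$ be its mollification at scale $\rho$, and let $d^\rho=d-d_\rho$. By \eqref{haj} and interpolation,
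\[
\|\nabla d_\rho\|_\infty\le C\ell\rho^{\alpha-1},\quad \|\nabla d^\rho\|_2\le C\rho\tilde y,\quad \|\nabla d^\rho\|_p\le C\rho^{2/r}\tilde y,\quad \|\nabla d^\rho\|_4^2\le C\ell\rho^\alpha\tilde y .
\]
The terms $((v\cn)v,\varphi)$ and $((v\cn)d^\rho,\eta)$ are bounded by $Ck\tilde y\rho^{2/r}$. Since $v$ vanishes on $\partial\Omega$,
\[
|((v\cn)d_\rho,\eta)|=|(\nabla((v\cn)d_\rho),\Lambda:\nabla\psi)|\le C\tilde y(\ell\rho^\alpha+k\rho^{2/r}).
\]
In \eqref{erick}, the terms that contain $d^\rho$ are bounded by $C\ell\rho^\alpha\tilde y$. So is the remaining term, after an integration by parts. Thus
\[
|\langle\cC(\tilde U),\Phi\rangle|\le C\tilde y(k\rho^{2/r}+\ell\rho^\alpha).
\]
Define $\rho_*$ by $k\rho_*^{2/r}=\ell\rho_*^\alpha$, and let $\Pi$ be the spectral projection of $\cA_0$ onto $[0,\rho_*^{-2}]$. It is orthogonal in $\cH$ and in $\cV$. On its range, $\rho\ge\rho_*$ and the first summand dominates. On its kernel, the second one dominates. Take $\cC_1=\cC(\tilde U)\circ\Pi$ and $\cC_2=\cC(\tilde U)\circ(1-\Pi)$.
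\end{proof}

\begin{lem}[Regularity of the strong solution]\label{L4}
$\tilde U\in L^4(\cV)$.
\end{lem}

\begin{proof}
Let $U^0$ solve $(U^0)'+\cA_0U^0=g$ with $U^0(0)=U_0$. By \eqref{crit} and maximal regularity~\cite{dS}, $y_0=1+\nV{U^0}\in L^4(0,T)$. The difference $u=\tilde U-U^0$ satisfies
\[
u'+\cA(t)u=F-\cC_1-\cC_2,\qquad u(0)=0,\qquad \|F\|_{\cV^*}\le Cy_0 .
\]
Let $y=\nV u$, so that $\tilde y\le y+y_0$. Extend $y$ and $y_0$ by zero to $\R$.

Fix $\omega\in(0,1)$. For an interval $I=(t_1,t_2)$, put $I^*=(t_1-|I|,t_2)$. We claim that, if $I$ is short enough, then $y\le y_1+y_2$ on $I$ with
\begin{equation}\label{dec}
\fint_Iy_1^2\le C\fint_{I^*}(y_0^2+\omega^2y^2),\qquad \Big(\fint_Iy_2^8\Big)^{1/4}\le C\fint_{I^*}(y_0^2+y^2),
\end{equation}
where $C$ does not depend on $\omega$. We may assume that $I$ meets $(0,T)$. On $J=I^*\cap(0,T)$, let $w$ solve the equation for $u$ with zero initial value. Apply the energy estimate to the parts of $w$ generated by $F$ and $\cC_1$, and Lemma~\ref{lin}(ii) to the part generated by $\cC_2$. With Lemma~\ref{split}, this gives
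\[
\|w\|_{L^2(J;\cV)}\le C\|y_0\|_{L^2(J)}+C\big(\|k\|_{L^r(J)}+\|\ell\|_{L^{R,\infty}(J)}\big)\|\tilde y\|_{L^2(J)} .
\]
This is the first bound, with $y_1=\nV w$. If $t_1\le|I|$, then $u=w$ on $J$. Otherwise, choose $t_0\in(t_1-|I|,t_1)$ at which $\nV{u-w}^2$ does not exceed its mean over this interval. Lemma~\ref{lin}(i) gives the second bound, with $y_2=\nV{u-w}$.

Let $\mathcal M$ be the uncentred maximal operator and $Y=\mathcal M(y^2)$. For $L\ge L_0(\omega)$, the components $I$ of the open set $\{Y>L\}$ are short. Each satisfies $\fint_{I^*}y^2\le L$, because $I^*$ contains the endpoint $t_1$. If $\fint_{I^*}y_0^2>\omega^2L$, then $I\subset\{\mathcal M(y_0^2)>\omega^2L\}$. If not, we use that $Y=\mathcal M(y^21_I)$ on $I$, since any interval on which the mean of $y^2$ exceeds $L$ lies in $\{Y>L\}$. Then \eqref{dec} and the weak $(1,1)$ and $(4,4)$ bounds for $\mathcal M$ give, for $N\ge1$,
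\[
|I\cap\{Y>NL\}|\le C(\omega^2N^{-1}+N^{-4})|I| .
\]
Choose $N$, and then $\omega$, so that the factor is at most $\frac12N^{-2}$. Summing over $I$,
\[
|\{Y>NL\}|\le\tfrac12N^{-2}|\{Y>L\}|+|\{\mathcal M(y_0^2)>\omega^2L\}| .
\]
Multiply by $L$, integrate over $(L_0,L_1)$, absorb the first term on the right, and let $L_1\to\infty$. Since $\mathcal M(y_0^2)\in L^2$, we find $\int_{L_0}^\infty L|\{Y>L\}|\,dL<\infty$. Hence $y\in L^4(0,T)$.
\end{proof}

\section{Integration by parts and the relative energy}
The quadratic part of the energy suffices as a relative energy, because the double-well potential can be treated as a lower-order term.

\begin{lem}\label{rel}
Let $U$ be a suitable weak solution and $\hat U\in\mathbb W\cap L^\infty(\cV)$. Put $Z=U-\hat U$ and $\mathcal R=\hat U'+\cN(\hat U)-g$. Then, for all $t$,
\[
\tfrac12\nH{Z(t)}^2\le\Xi(t):=\tfrac12\nH{Z(0)}^2-\int_0^t\langle\cN(U)-\cN(\hat U)+\mathcal R,Z\rangle .
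\]
\end{lem}

\begin{proof}
The formula
\[
(U(t),\hat U(t))_\cH-(U_0,\hat U(0))_\cH=\int_0^t\langle U',\hat U\rangle+\langle\hat U',U\rangle
\]
holds if $\hat U\in C^1([0,T];\cV)$. The time mollifications of $\hat U$ converge in $\mathbb W$, and boundedly almost everywhere in $\cV$. As $U'\in L^1(\cV^*)$ and $U\in L^2(\cV)$, the formula persists in the limit. Subtract it from the sum of \eqref{ei2} and the identity $\frac12\nH{\hat U(t)}^2-\frac12\nH{\hat U(0)}^2=\int_0^t\langle\hat U',\hat U\rangle$.
\end{proof}

\begin{lem}\label{mon}
Let $U,\hat U\in\cV$ with $|\hat d|\le M$, and suppose that $Z=U-\hat U$ satisfies $\nH Z\le1$. With $\hat y=1+\nV{\hat U}$ and $C=C(M)$,
\[
\langle\cN(U)-\cN(\hat U),Z\rangle\ge\big(c-C\hat y^2\nH Z^2\big)\nV Z^2-C\hat y^4\nH Z^2 .
\]
\end{lem}

\begin{proof}
Write $Z=(w,e)$ and $D=\langle\cA(d)Z,Z\rangle$. By \eqref{coer}, $D$ controls $\nV Z^2$, $\|A_wd\|_2^2$ and $\|d\cdot A_wd\|_2^2$. We have
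\[
\langle\cA(d)U-\cA(\hat d)\hat U,Z\rangle=D+\langle(\cA(d)-\cA(\hat d))\hat U,Z\rangle .
\]
In the last expression, the $\mu_1$-term has the integrand
\[
(d\cdot A_{\hat v}d-\hat d\cdot A_{\hat v}\hat d)(d\cdot A_wd)+(\hat d\cdot A_{\hat v}\hat d)(d\cdot A_wd-\hat d\cdot A_w\hat d).
\]
The $\kappa$-term has the integrand $A_{\hat v}e\cdot A_wd+A_{\hat v}\hat d\cdot A_we$, and the other terms are linear in $e$. Using $\|e\|_\infty^2\le C\nH Z\nV Z$, we get
\[
|\langle(\cA(d)-\cA(\hat d))\hat U,Z\rangle|\le C\hat y(\|e\|_\infty+\|e\|_\infty^2)D^{1/2}\le\tfrac12D+C\hat y^2\big(\nH Z\nV Z+\nH Z^2\nV Z^2\big).
\]
Next, with $\hat h=-\Lap\hat d$,
\[
\langle\cC(U)-\cC(\hat U),Z\rangle=((w\cn)\hat v,w)-((\hat v\cn)e,\Lap e)-((w\cn)e,\hat h),
\]
which is bounded by $C\hat y\nH Z^{1/2}\nV Z^{3/2}$. Finally,
\[
\|\cG(d)-\cG(\hat d)\|_{\cV^*}\le C(\|e\|_2+\|e\|_\infty\|e\|_6^3)\le C\nH Z^{1/2}\nV Z^{1/2}.
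\]
Young's inequality completes the proof.
\end{proof}

\section{Proof of the main result}
We cannot take $\hat U=\tilde U$ in Lemma~\ref{rel}, since $\nV{\tilde U}$ may be unbounded. We therefore modify $\tilde U$ at the times when this norm is large.

\begin{lem}\label{uni}
Let $\tilde U\in L^4(\cV)$ be a weak solution with $|\tilde d|\le M$, and let $g$ be as in \eqref{crit}. Then every suitable weak solution $U$ for the same data equals $\tilde U$.
\end{lem}

\begin{proof}
We say that $F\in\cV^*$ is \emph{controlled by} $m\ge0$ if
\[
|\langle F,\Phi\rangle|\le m^{1/2}\nV\Phi+m\nH\Phi^{1/2}\nV\Phi^{1/2}\qquad\text{for all }\Phi\in\cV .
\]
In that case, Young's inequality gives, for each $\theta>0$,
\begin{equation}\label{young}
|\langle F,\Phi\rangle|\le\theta\nV\Phi^2+C_\theta\big(m+m^2\nH\Phi^2\big).
\end{equation}
If $\hat U\in\cV$ and $|\hat d|\le M$, then $\cN(\hat U)$ is controlled by $C\hat y^2$. This follows from \eqref{lip} and, after an integration by parts in $((\hat v\cn)\hat d,\eta)$, from $|\langle\cC(\hat U),\Phi\rangle|\le C\hat y^2(\|\varphi\|_3+\|\nabla\psi\|_3)$. Hence $g$, $\cN(\tilde U)$ and $\tilde U'$ are controlled by a function $m\in L^2(0,T)$, and we may assume $m\ge\tilde y^2$, where $\tilde y=1+\nV{\tilde U}$. In particular, $\tilde U\in\mathbb W$.

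As $\tilde U$ is continuous in $\cH$, the set $E_n=\{t\in[0,T]:\nV{\tilde U(t)}>n\}$ is relatively open. Moreover,
\begin{equation}\label{small}
n^4|E_n|\le\int_{E_n}\tilde y^4\to0\qquad\text{as }n\to\infty .
\end{equation}
Let $n$ be large, and put $\hat U=\tilde U$ outside $E_n$. On a component of $E_n$ that contains neither $0$ nor $T$, let $\hat U$ interpolate affinely between the values of $\tilde U$ at the endpoints. On a component that contains $0$ or $T$, let $\hat U$ be the value of $\tilde U$ at the other endpoint. Then
\[
|\hat d|\le M,\qquad \nV{\hat U}\le\min\big(n,\nV{\tilde U}\big).
\]
On each component, $\hat U'$ is the mean of $\tilde U'$ or zero, and $\hat U'=\tilde U'$ almost everywhere outside $E_n$. By Jensen's inequality, $\hat U\in\mathbb W$, and the residual $\mathcal R$ is controlled by a function $\hat m$ that is supported in $E_n$ and bounded in $L^2$ uniformly in $n$. Thus $\int_0^T\hat m\le C|E_n|^{1/2}$.

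If $0\notin E_n$, then $Z(0)=0$. If $[0,t_1)$ is a component, let $\Phi=\tilde U-\tilde U(t_1)$. On this component, $\nV\Phi\le2\tilde y$, so \eqref{young} gives $|\frac d{dt}\nH\Phi^2|\le C(m+m^2\nH\Phi^2)$. Gronwall's lemma, applied backward from $t_1$, gives $\nH{Z(0)}^2\le C|E_n|^{1/2}$.

The function $\Xi$ of Lemma~\ref{rel} is absolutely continuous. Let $\theta_0>0$ be small and independent of $n$. As long as $\Xi\le\theta_0n^{-2}$, the bracket in Lemma~\ref{mon} is at least $c/2$. Together with \eqref{young}, this gives
\[
\Xi'\le C(\tilde y^4+\hat m^2)\,\Xi+C\hat m,\qquad\text{and hence}\qquad \Xi\le C|E_n|^{1/2}.
\]
By \eqref{small}, the last bound is $o(n^{-2})$. For large $n$, the threshold $\theta_0n^{-2}$ is therefore never reached, and $\nH{U-\tilde U}^2\le C|E_n|^{1/2}$ on $[0,T]\setminus E_n$. Let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Combine Lemmas~\ref{abs}(ii), \ref{L4} and \ref{uni}.
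\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
It suffices to show that $\tilde d$ is bounded. As $\Omega$ and $(0,T)$ are bounded, (a) implies (b) for another pair of exponents. In case (b), apply Lemma~\ref{hol}(ii). In case (c), we use the maximum principle of \cite{LL2}. Test \eqref{dir} with $(|\tilde d|^2-M^2)_+\tilde d\in L^2(L^3)$, where $M=\max(1,\|d_0\|_\infty)$. The transport and rotation terms vanish, and the term with $\tilde q$ is nonnegative. Hence $|\tilde d|\le M$.
\end{proof}

\section{Failure of uniqueness for general data}
We now prove Theorem~\ref{non}. Here $\beta=1$ and $\kappa=4$. The idea is the following. If $d\approx Me_3$ with $M$ large, a velocity of relative size $M^{-2}$ already makes $d\cdot A_vd$ of order $1/t$. A compression of this size destabilizes the azimuthal part of the director. We construct a solution with a nonzero azimuthal part whose force is invariant under a reflection. Its mirror image is the second solution.

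\subsection{Reduction by symmetry}
A field that is invariant under rotations about the $x_3$-axis is the sum of a meridional and an azimuthal field. We look for
\[
v=\bar v+u,\qquad d=p+\delta,
\]
with $\bar v,p$ meridional and $u,\delta$ azimuthal. We also require $v(Jx)=Jv(x)$ and $d(Jx)=-Jd(x)$ for $J=\operatorname{diag}(1,1,-1)$. Thus $u$ is even and $\delta$ is odd in $x_3$. All equations below respect these symmetries, and all function spaces are restricted accordingly.

Put $S_\varphi=2A_\varphi$ and $[v,d]=(v\cn)d-(d\cn)v$. For azimuthal $\varphi$, cylindrical coordinates show that $[\varphi,\delta]=0$, that $[p,\varphi]=S_\varphi p$ is azimuthal, that $S_\varphi\delta$ is meridional, and that $S_\varphi e_3=\partial_3\varphi$. In particular,
\[
(W_\varphi-A_\varphi)d-(\varphi\cn)d=-S_\varphi d+[d,\varphi]=-S_\varphi\delta .
\]
The director equation, and the momentum equation tested with azimuthal $\varphi\in H^1_0$, therefore become
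\begin{align}
&\pt p-\Delta p=-[\bar v,p]-(|d|^2-1)p,\label{peq}\\
&\pt\delta-\Delta\delta=S_up-[\bar v,\delta]-(|d|^2-1)\delta,\label{deq}\\
&(\pt u,\varphi)+(\nabla u-u\otimes\bar v-\bar v\otimes u,\nabla\varphi)+(G_1,S_\varphi p)+(G_2,S_\varphi\delta)=0,\label{ueq}
\end{align}
where
\begin{gather*}
G_1=S_up+S_{\bar v}\delta+a\delta,\qquad G_2=S_u\delta+S_{\bar v}p+\Delta p-(|d|^2-1)p,\\
a=d\cdot A_vd=p\cdot A_{\bar v}p+\delta\cdot A_{\bar v}\delta+\delta\cdot S_up .
\end{gather*}
We shall prescribe $\bar v$. The meridional part of the momentum equation will define $g$.

\subsection{Weighted spaces and the background}
Let $T$ be small and $M=M(t)=|\log t|^{1/2}$. All constants below are independent of $T$. If $\varrho$ is a product of powers of $t$ and $M$, we write \emph{$w=O(\varrho)$ in $Y$} to mean that the norm
\[
\sup_{0<\tau\le T}\frac1{\varrho(\tau)}\Big(\fint_{\tau/2}^\tau\|w\|_Y^2+\|t\pt w\|_Y^2\,dt\Big)^{1/2}
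\]
is bounded. If $Y$ is not named, it is $L^2$. This norm controls $\sup_t\|w(t)\|_Y/\varrho(t)$. Hence H\"older's and interpolation inequalities in $x$ carry over to these norms, with the weights being multiplied.

Let $\varrho$ be $\varrho_0=t^{-1/4}M^{-1}$ or $\varrho_1=t^\sigma$, with $\sigma\in(0,1/2)$ fixed below. Let $X_\varrho$ be the Banach space of fields that vanish at $t=0$ and on $\partial\Omega$ and satisfy $w=O(\varrho)$ in $H^2$ and $\pt w=O(\varrho)$. For $w\in X_\varrho$,
\begin{equation}\label{emb}
w=O(t\varrho),\qquad \nabla w=O(t^{1/2}\varrho),\qquad w=O(t^{1/4}\varrho)\ \text{in }L^\infty .
\end{equation}
If $F=O(\varrho)$, the solution of $(\pt-\Delta)w=F$ with zero data lies in $X_\varrho$, both in $\Omega$ and in $\R^3$. To see this, use $\int_0^\tau\varrho^2\le C\tau\varrho(\tau)^2$ and apply the maximal $L^2$ estimate to this equation and to $(\pt-\Delta)(t\pt w)=t\pt F+\pt w$.

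Let $\chi\in C_c^\infty(B_{1/2})$ be radial, with $0\le\chi\le1$ and $\chi=1$ on $B_{1/4}$. Put
\[
m(x,t)=\chi(x)\,\big|\log(t+|x|^2)\big|^{1/2}.
\]
On $B_{1/2}$, for $i+j\ge1$, we have $|\pt^i\nabla^jm|\le C|\log(t+|x|^2)|^{-1/2}(t+|x|^2)^{-i-j/2}$. It follows that $t\pt m$ is bounded and that
\begin{equation}\label{mest}
\begin{gathered}
m=O(M)\ \text{in }L^\infty,\qquad \nabla m=O(t^{-1/2}M^{-1})\ \text{in }L^\infty,\qquad \pt m,\ \nabla^2m=O(\varrho_0),\\
m/M-1=O(M^{-2})\quad\text{uniformly on }\{|x|\le2\sqrt t\}.
\end{gathered}
\end{equation}

Let $Y_\sigma$ be the Banach space of azimuthal fields $w$ with values in $H^1_0$ and $\nabla w,\ m\partial_3w=O(t^\sigma)$. For $F_1,F_2=O(t^\sigma)$, consider
\begin{equation}\label{aniso}
(\pt w,\varphi)+(\nabla w,\nabla\varphi)+(m\partial_3w,m\partial_3\varphi)=(F_1,\nabla\varphi)+(F_2,m\partial_3\varphi),\qquad w(0)=0 .
\end{equation}
This problem has a bounded solution operator into $Y_\sigma$, with a bound that does not depend on the size of $m$. Indeed, testing with $w$ bounds $\nabla w$ and $m\partial_3w$. The function $t\pt w$ solves an equation of the same form. Since $t\pt m$ is bounded, its data are bounded by $F_i$, $t\pt F_i$, $\nabla w$ and $m\partial_3w$. These computations are justified by first cutting off $F_i$ near $t=0$.

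Finally, let $\chi_1\in C_c^\infty(B_2)$ be radial and equal to $1$ on $B_1$. For $K>0$, set
\begin{gather*}
V=\tfrac K2\nabla\times\big(\chi_1\,x_3\,(x_2,-x_1,0)\big),\qquad P_0=-\partial_3V_3,\\
\bar v=M^{-2}t^{-1/2}V(x/\sqrt t),\qquad P=t^{-1}P_0(x/\sqrt t).
\end{gather*}
The field $\bar v$ is solenoidal and meridional. The function $P_0$ is even in $x_3$ and equals $K$ on $B_1$.

\subsection{The unstable mode}
\begin{lem}\label{mode}
There are $K>0$ and $\sigma\in(0,1/2)$ such that the following holds for small $T$, in the class of azimuthal fields that are odd in $x_3$. The operator $\pt-\Delta-P$ has a bounded right inverse $\mathcal T$ from the fields $F=O(t^\sigma)$ into $X_{\varrho_1}$. Its kernel contains a field $\delta_*$ with $c\le\|\delta_*\|_{X_{\varrho_1}}\le C$.
\end{lem}

\begin{proof}
On this symmetry class, $\mathcal L=\Delta+\frac12y\cn+P_0$ is self-adjoint in $L^2(\R^3,e^{|y|^2/4}dy)$, bounded above, and has compact resolvent~\cite{EK}. A test field supported in $B_1$ shows that its largest eigenvalue $\nu$ is at least $K-C$, with $C$ independent of $K$. Fix $K$ with $\nu\ge1$, and let $\Psi_*$ be a corresponding eigenfunction. Fix $\sigma$ so that $\sigma+\frac14$ is not an eigenvalue.

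Given $F$, let $\delta_0\in X_{\varrho_1}$ solve $(\pt-\Delta)\delta_0=F$ in $\Omega$. By \eqref{emb}, the field $\Theta(y,\tau)=P_0(y)\delta_0(e^{\tau/2}y,e^\tau)$ has norm at most $Ce^{(\sigma+1/4)\tau}$. We solve $\partial_\tau\Psi=\mathcal L\Psi+\Theta$ for $\tau\le\log T$. The modes with eigenvalue below $\sigma+\frac14$ are integrated from $-\infty$. The finitely many others are integrated backward from $\log T$. Then $\Psi$ also has norm at most $Ce^{(\sigma+1/4)\tau}$.

The field $\delta_1(x,t)=\Psi(x/\sqrt t,\log t)$ satisfies $\|\delta_1(t)\|_{L^2(\R^3)}\le Ct^{\sigma+1}$ and
\[
(\pt-\Delta)\delta_1=P(\delta_0+\delta_1)\quad\text{in }\R^3 .
\]
The maximal $L^2$ estimate bounds $\pt\delta_1$. Hence the right-hand side is $O(t^\sigma)$, and $\delta_1\in X_{\varrho_1}(\R^3)$. Now
\[
(\pt-\Delta-P)(\delta_0+\chi\delta_1)=F-2(\nabla\chi\cn)\delta_1-(\Delta\chi)\delta_1=F+O(t^{\sigma+1/2}).
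\]
For small $T$, a Neumann series gives $\mathcal T$.

The field $\delta_2=T^{\sigma+1/4-\nu}t^\nu\Psi_*(x/\sqrt t)$ solves $(\pt-\Delta-P)\delta_2=0$. By the same argument, it is bounded in $X_{\varrho_1}(\R^3)$. Put
\[
\delta_*=\chi\delta_2+\mathcal T\big(2(\nabla\chi\cn)\delta_2+(\Delta\chi)\delta_2\big).
\]
The second term has norm at most $CT^{1/2}$. The first has norm at least $c$, by \eqref{emb} and $\|\chi\delta_2(T)\|_2\ge cT^{\sigma+1}$.
\end{proof}

\subsection{The nonlinear problem}
\begin{proof}[Proof of Theorem~\ref{non}]
The unknowns are $(\zeta,\delta,u_2)\in X_{\varrho_0}\times X_{\varrho_1}\times Y_\sigma$, with $\zeta$ meridional. We set
\[
p=me_3+\zeta,\qquad u=u_1+u_2,\qquad u_1=\frac1M\int_{-\infty}^{x_3}P\delta\,dx_3' .
\]
Since $P\delta$ is odd in $x_3$, the field $u_1$ is supported in $\{|x|\le2\sqrt t\}$. We have $m\partial_3u_1=P\delta+E$ with $E=(m/M-1)P\delta$, and therefore
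\[
G_1=m\partial_3u_2+G_0,\qquad G_0=E+S_u\zeta+S_{\bar v}\delta+(a+P)\delta .
\]
Equations \eqref{peq} and \eqref{deq} take the form
\begin{align}
(\pt-\Delta)\zeta&=-(\pt-\Delta)me_3-[\bar v,p]-(|d|^2-1)p,\label{f1}\\
(\pt-\Delta-P)\delta&=m\partial_3u_2+E+S_u\zeta-[\bar v,\delta]-(|d|^2-1)\delta .\label{f2}
\end{align}
Equation \eqref{ueq} is \eqref{aniso} for $w=u_2$, with the right-hand side
\begin{equation}\label{f3}
-(G_0,m\partial_3\varphi)-(G_1,S_\varphi\zeta)-(G_2,S_\varphi\delta)-(\pt u_1,\varphi)-(\nabla u_1-u\otimes\bar v-\bar v\otimes u,\nabla\varphi).
\end{equation}

Let the unknowns range over a fixed ball. By \eqref{emb} and \eqref{mest}, we have in $L^\infty$
\[
\zeta=O(M^{-1}),\qquad \delta=O(t^{\sigma+1/4}),\qquad d=O(M),\qquad p\cdot A_{\bar v}p+P=O(M^{-2}t^{-1}).
\]
The last bound holds because $M^2\partial_3\bar v_3=-P$. Using the size of the support of $u_1$, we find
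\[
\nabla u_1=O(M^{-1}t^\sigma),\qquad \pt u_1=O(M^{-1}t^\sigma)\ \text{in }L^{6/5}\subset H^{-1}.
\]
Hence $\nabla u,\ S_up=O(t^\sigma)$. Together with $\bar v=O(M^{-2})$ in $L^3$, these bounds give
\begin{gather*}
E,\quad S_{\bar v}\delta,\quad [\bar v,\delta],\quad (p\cdot A_{\bar v}p+P)\delta,\quad u\otimes\bar v\ =\ O(M^{-2}t^\sigma),\qquad S_u\zeta=O(M^{-1}t^\sigma),\\
(\delta\cdot A_{\bar v}\delta+\delta\cdot S_up)\delta=O(t^{3\sigma+1/2}),\qquad (|d|^2-1)\delta=O(M^2t^{\sigma+1}),\\
G_1=O(t^\sigma),\qquad G_2=O(\varrho_0),\qquad G_1\otimes\zeta,\quad G_2\otimes\delta\ =\ O(M^{-1}t^\sigma).
\end{gather*}
Thus \eqref{f3} has the form required in \eqref{aniso}, with $F_i=O(M^{-1}t^\sigma)$. All terms on the right of \eqref{f2} except $m\partial_3u_2$ are $O(M^{-1}t^\sigma)$ as well. On the right of \eqref{f1}, the terms without unknowns are $O(\varrho_0)$. The others are $O(M^{-1}\varrho_0)$, since $[\bar v,\zeta]=O(M^{-2}\varrho_0)$ and the cubic terms are $O(M^3)$. All these expressions are sums of multilinear terms in the unknowns, so the same bounds hold for their Lipschitz constants on the ball.

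Define a map as follows. Insert $(\zeta,\delta,u_2)$ into the right-hand sides, and solve \eqref{f1} and \eqref{aniso} for new fields $\zeta^+$ and $u_2^+$. Then put
\[
\delta^+=\delta_*+\mathcal T\big(m\partial_3u_2^++E+S_u\zeta-[\bar v,\delta]-(|d|^2-1)\delta\big).
\]
The image of the origin is bounded independently of $T$, and the Lipschitz constant on any fixed ball is at most $C/M(T)$. For small $T$, the contraction principle gives a solution of \eqref{peq}--\eqref{ueq} with $\|\delta-\delta_*\|_{X_{\varrho_1}}\le C/M(T)$. In particular, $\delta\ne0$.

We check the asserted properties. We have $\|d(t)\|_\infty\le CM$ and $\nV{U(t)}\le C\varrho_0$, and $\varrho_0\in L^4(0,T)$. For $3<s\le6$ and $2/r+3/s=1$,
\[
\|\bar v\|_s+\|\nabla m\|_s+\|\nabla\zeta\|_s\le Ct^{-1/r}M^{-1}\in L^r(0,T),
\]
while $u,\nabla\delta\in L^\infty(L^6)$. The initial values are $v_0=0$ and $d_0=m(\cdot,0)e_3$. The estimate
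\[
\|m(\cdot,0)-m(\cdot,t)\|_{H^1}+t^{1/2}\|m(\cdot,t)\|_{H^2}\le Ct^{1/4}M^{-1}
\]
bounds the $K$-functional of $U_0$ and shows that $U_0\in(\cH,\cV)_{1/2,4}$.

The director component of $U'+\cN(U)$ vanishes. Let $g$ be its velocity component. Since $\|a\|_2\le Ct^{-1/4}$, the bounds above give
\[
\|\cN(U)\|_{\cV^*}+\|\pt v\|_{H^{-1}}\le CM^2t^{-1/4},
\]
where $\pt u$ is estimated through \eqref{ueq}. This is the stated bound for $g$, and it is square integrable in time. So $(v,d)$ is a weak solution for data as in \eqref{data}. By Lemma~\ref{abs}(ii), it satisfies \eqref{ei} with equality.

The functional $g$ is invariant under rotations about the $x_3$-axis and, by \eqref{ueq}, vanishes on azimuthal fields. It is therefore invariant under the reflection $x_2\mapsto-x_2$, which fixes meridional fields and reverses azimuthal ones. The system, the domain and the initial data are invariant as well. Hence $(\bar v-u,\,p-\delta)$ is a solution for the same data, with the same properties. It differs from $(\bar v+u,\,p+\delta)$ because $\delta\ne0$.
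\end{proof}

\end{document}
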